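\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}

\title{Equations of the reaction--diffusion type admitting a Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Systems $u_t=Du_{xx}+f$ with an invertible diffusion matrix are examined by
means of prolongations of arbitrary order. For any number of fields and any
kinetics, we prove that every matrix zero--curvature representation reduces to
a solvable algebra unless $D$ has two opposite eigenvalues. For two fields and
autonomous kinetics we determine all the exceptions. They are the nonlinear
Schr\"odinger system, the Boussinesq system, and a cubic family whose only
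simple Lax pair has no parameter. Quadratic systems with more fields and a
spectral parameter are obtained from every simple Lie algebra not of type $C$.
\end{abstract}

\section{Introduction}

Many models of chemical and biological pattern formation take, in one space
dimension, the form
\begin{equation}
u_t=Du_{xx}+f(u),
\label{RD}
\end{equation}
where $u$ has $N$ components, $f$ describes the kinetics, and $D$ is a constant
matrix, which we always suppose invertible. We say that $D$ is {\it resonant}
if two of its eigenvalues add up to zero. This never happens for true
diffusion, where the eigenvalues have positive real part.

The question of which systems (\ref{RD}) are integrable was raised by Alfinito,
Grassi, Leo, Profilo and Soliani \cite{A} for the class
\begin{equation}
\begin{split}
u_t&=D_1u_{xx}+b_1u^2v+b_2uv^2+b_3u+b_4v+b_5,\\
v_t&=D_2v_{xx}+c_1u^2v+c_2uv^2+c_3u+c_4v+c_5 .
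\end{split}
\label{class}
\end{equation}
With the Wahlquist--Estabrook method \cite{WE} they found a loop algebra and a
spectral problem for one member, the nonlinear Schr\"odinger (NLS) system
\begin{equation}
u_t=u_{xx}-2u(uv-k),\qquad v_t=-v_{xx}+2v(uv-k).
\label{NLS}
\end{equation}
They also stated, without giving a proof, that integrability requires
$D_1+D_2=0$.

Beccaria and Soliani \cite{BS} derived the prolongation equations of
(\ref{RD}) for spectral problems depending on $u$ alone, and solved them in
examples (see also \cite{P}). In the nonresonant case they tried a semisimple
algebra with the fields placed in a Cartan subalgebra, and found that this
choice fails. The prolongation algebra of the NLS equation itself is known
\cite{EGM}, and Igonin and Manno \cite{IM} have extended its description to
spectral problems containing derivatives of any order. Marvan \cite{Ma}
classified the scalar second order evolution equations with an irreducible
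$sl(2)$ representation. A different criterion, the existence of infinitely many
symmetries and conservation laws, was used by Mikhailov, Shabat and Yamilov
\cite{MSY} to classify two--component second order systems (see \cite{MNW} for
the present state of this approach). It forces $D_1+D_2=0$, and their list
includes the NLS and Boussinesq systems. However, it does not decide whether a
Lax pair exists, as the examples of \cite{Ma} show.

Here we settle this last question for all nonresonant systems and for all
two--component systems. We allow matrices of any size, depending on $x$, $t$
and on derivatives of any order, and we do not presuppose a spectral parameter.
By a {\it Lax pair} we mean a zero--curvature representation which no gauge
transformation reduces to a solvable algebra. (A solvable one is triangular,
and amounts to a chain of quadratures.) Our main results are the following.

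\medskip\noindent
{\bf (I)} {\it If $D$ is not resonant, Eq. (\ref{RD}) has no Lax pair, whatever
$N$ and $f$ may be. The same is true if $f$ depends on $x$ and $t$ as well.}

\medskip\noindent
{\bf (II)} {\it For $N=2$ and $f=f(u,v)$, Eq. (\ref{RD}) has a Lax pair if and
only if a complex rescaling of $t$ and a complex affine change of the fields
bring it to the form
\begin{equation}
\begin{pmatrix}u\\ v\end{pmatrix}_t=
\begin{pmatrix}u_{xx}\\ -v_{xx}\end{pmatrix}
-(uv-k)\,M\begin{pmatrix}u\\ v\end{pmatrix},
\qquad \tr M=0,\quad \det M\neq0,
\label{cubic}
\end{equation}
or to the Boussinesq form
\begin{equation}
u_t=u_{xx}-(u-v)^2+k_1,\qquad v_t=-v_{xx}-(u-v)^2+k_2,
\label{Bou}
\end{equation}
with $M$, $k$, $k_1$, $k_2$ constant. Equation (\ref{Bou}), and Eq.
(\ref{cubic}) with $M$ diagonal, which is the NLS system, have simple Lax pairs
with a nonremovable parameter. If $M$ is not diagonal, Eq. (\ref{cubic}) has
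exactly one simple Lax pair up to equivalence.}

\medskip\noindent
Simple Lax pairs and their equivalence are defined in Sec. 2, where the problem
is reduced to a set of commutation relations. Results (I) and (II) are proved
in Secs. 3 and 4. In Sec. 5 we go the opposite way, from a simple Lie algebra
to a system (\ref{RD}), and obtain a family which extends (\ref{Bou}). Section
6 contains some comments, and the Appendixes A, B and C contain the longer
calculations.

\section{The prolongation algebra}

We put $u_j=\partial_x^ju$ and denote by $D_x$, $D_t$ the total derivatives.
All functions are complex analytic, depend on $x$, $t$ and finitely many $u_j$,
and are considered near a point, where we may take $x=t=0$. The prolongation
form $\omega=dy+(F\,dx+G\,dt)\,y$, with $F$ and $G$ square matrices, is
compatible with (\ref{RD}) when
\begin{equation}
D_tF=D_xG+[F,G].
\label{ZC}
\end{equation}
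A gauge transformation acts by $F\to g^{-1}Fg+g^{-1}D_xg$,
$G\to g^{-1}Gg+g^{-1}D_tg$.

In Appendix A we show that there is a smallest Lie algebra $\ga$, unique up to
conjugation, to which $(F,G)$ can be reduced by a gauge transformation. Thus
$(F,G)$ is a Lax pair when $\ga$ is not solvable. We call the pair {\it simple}
when $\ga$ is simple. Two simple pairs are {\it equivalent} if they differ by
gauge transformations and an isomorphism of their algebras. Any Lax pair gives
a simple one by projection onto a simple quotient of $\ga$. Therefore, from now
on $(F,G)$ takes values in a simple algebra $\gs=\ga$, with Killing form
$\kappa$.

Appendix A also shows that, {\it if $D$ is nonresonant or diagonalizable, every
simple Lax pair is gauge equivalent to one with}
\begin{equation}
F=a+e(u),
\label{F}
\end{equation}
{\it where $a$ and the linear map $e:\C^N\to\gs$ depend on $x$, $t$ only.} For
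$N=2$ this covers every $D$, since a resonant $2\times2$ matrix has distinct
eigenvalues.

Let a prime denote the derivation $X=\partial_x+\ad a$, acting on the
coefficients only, and for a bilinear map $B$ on $\C^N$ let
\[
(\delta B)(\xi,\eta)=B(D\xi,\eta)+B(\xi,D\eta).
\]
The eigenvalues of $\delta$ are the sums of two eigenvalues of $D$, so that
$\delta$ is invertible exactly in the nonresonant case.

Inserting (\ref{F}) in (\ref{ZC}), the terms with $u_j$, $j\geq2$, give
$G=e(Du_x)+G_0(x,t,u)$. The terms with $u_x$ say that the derivative of $G_0$
along $\xi$ is $-e'(D\xi)-[e(u),e(D\xi)]$. Hence
\begin{gather}
[e(D\xi),e(\eta)]+[e(\xi),e(D\eta)]=0,\label{S1}\\
G=e(Du_x)-e'(Du)-\tfrac12[e(u),e(Du)]+b(x,t).\label{G}
\end{gather}
Put $T=\partial_t+\ad b$ and $\rho=b'-a_t$, so that
\begin{equation}
[X,T]=\ad\rho .
\label{XT}
\end{equation}
What is left of (\ref{ZC}) reads
\begin{equation}
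\begin{split}
e(f)={}&\rho-\{Te(u)+e''(Du)\}
-\{\tfrac12[e(u),e(Du)]'+[e(u),e'(Du)]\}\\
&-\tfrac12[e(u),[e(u),e(Du)]].
\end{split}
\label{S2}
\end{equation}
Conversely, (\ref{F})--(\ref{S2}) imply (\ref{ZC}). For constant coefficients
and $D$ diagonal and nonresonant, these are the equations of \cite{BS}.

We denote by $\LL$ the complex Lie algebra generated by the functions
$e^{(j)}(\xi)=X^je(\xi)$. Its values at the origin fill $\ga=\gs$ (Appendix A),
and hence so do its values at every nearby point. Since $\gs$ has no centre, an
$\gs$--valued function $z(x,t)$ obeys the rule
\begin{equation}
z'=0,\quad [z,e(\xi)]=0\ \ \mbox{for all }\xi\quad\Longrightarrow\quad z=0 .
\label{rule}
\end{equation}

\section{The nonresonant systems}

Suppose that $\delta$ is invertible and that a simple Lax pair exists. Here $f$
may depend on $x$, $t$. Let $W_n$ be the span of the $e^{(j)}(\xi)$, $j\leq n$,
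with coefficients depending on $x$, $t$, let $W_{-1}=0$, and put
$B_{ij}(\xi,\eta)=[e^{(i)}(\xi),e^{(j)}(\eta)]$.

Equation (\ref{S1}) gives $B_{00}=0$. Applying $X$ we see that
$B_{01}=-B_{10}$ is symmetric. All the Taylor coefficients in $u$ of the left
side of (\ref{S2}) lie in $W_0$, and the quadratic part of the right side is
$-\frac12(\delta B_{01})(u,u)$. Therefore
\begin{equation}
B_{00}=0,\qquad B_{01}\in W_0,\qquad \rho\in W_0,\qquad
Te(\xi)+e''(D\xi)\in W_0 .
\label{N1}
\end{equation}
We show that these relations alone are contradictory.

First we prove that
\begin{equation}
B_{ij}\in W_{i+j-1}.
\label{N2}
\end{equation}
This holds for $i+j\leq1$. Assume it for $i+j<n$, with $n\geq2$. Then
(\ref{XT}) and (\ref{N1}) give
\begin{equation}
Te^{(j)}(\xi)+e^{(j+2)}(D\xi)\in W_j\qquad(j\leq n).
\label{N3}
\end{equation}
Work modulo $W_{n-1}$. Applying $X$ to (\ref{N2}) with $i+j=n-1$ we find
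$B_{i,n-i}\equiv(-1)^iB_{0n}$. Applying $T$ to $B_{0,n-2}\in W_{n-3}$ we find
\[
0\equiv B_{2,n-2}(D\xi,\eta)+B_{0n}(\xi,D\eta)\equiv(\delta B_{0n})(\xi,\eta).
\]
Thus $B_{0n}\equiv0$, and (\ref{N2}), (\ref{N3}) hold for all indices.

It follows that the union of the $W_n$ is a Lie algebra, so that at each point
the $W_n$ define a filtration of the whole of $\gs$. By (\ref{N2}),
$\ad e(\xi)$ lowers this filtration and $\ad e'(\eta)$ preserves it. The traces
$K_{ij}(\xi,\eta)=\kappa(e^{(i)}(\xi),e^{(j)}(\eta))$ therefore vanish for
$i+j\leq1$.

Now we repeat the induction, using the invariance of $\kappa$. If $K_{ij}=0$
for $i+j<n$, differentiation in $x$ gives $K_{i,n-i}=(-1)^iK_{0n}$.
Differentiation of $K_{0,n-2}$ in $t$, with (\ref{N3}), gives
$\delta K_{0n}=0$. So all the $K_{ij}$ vanish, and the Killing form of $\gs$ is
zero, which is impossible. This proves (I).

The condition on $D$ cannot be weakened. If $D$ has eigenvalues $\pm d$, two
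left eigenvectors define linear combinations $u$, $v$ of the fields. We can
choose $f$ so that they satisfy (\ref{NLS}) in the time $d\cdot t$.

\section{The two--component systems}

Let $N=2$ and $f=(f_1,f_2)(u,v)$. By (I) we may take $D={\rm diag}(1,-1)$. We
write $F=a+up+vq$ and $h=[p,q]$. Equation (\ref{S2}) becomes
\begin{equation}
\begin{split}
f_1p+f_2q={}&\rho-u(Tp+p'')-v(Tq-q'')\\
&-u^2[p,p']+v^2[q,q']+2uv\,h'-uv\,[h,up+vq].
\end{split}
\label{T0}
\end{equation}
Every coefficient on the right belongs to the space $\W$ of {\it constant}
linear combinations of $p$ and $q$. If $\dim\W=1$, whichever of $p$, $q$ is
nonzero satisfies (\ref{N1}) with $N=1$, and this has been excluded. So $p$,
$q$ are a basis of $\W$, $\rho\in\W$, and
\begin{gather}
Tp=-p''+Lp,\qquad Tq=q''+Lq,\qquad [h,w]=Mw\quad(w\in\W),\label{T1}\\
[p,p']=P=P_1p+P_2q,\quad [q,q']=Q=Q_1p+Q_2q,\quad h'=H=\mu p+\nu q.\label{T2}
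\end{gather}
Here $L$ and $M$ are constant matrices, acting as $Lp=L_{11}p+L_{21}q$,
$Lq=L_{12}p+L_{22}q$. By (\ref{T0}), these constants are just the coefficients
of the kinetics. We set
\[
m=[q,p'],\qquad \tau=\tr L,\qquad \alpha=\nu-P_1,\qquad \beta=\mu+Q_2,
\]
so that $[p,q']=m+H$. Every relation has a {\it mirror image}, obtained by
exchanging $p$ with $q$ and $T$ with $-T$. Under it $h\to-h$, $H\to-H$,
$P\leftrightarrow Q$, $m\to m+H$, $(\mu,\nu)\to(-\nu,-\mu)$ and
$(\alpha,\beta)\to(-\beta,-\alpha)$.

Differentiating $[h,w]=Mw$, then using the Jacobi identity, and finally
applying $T$ to $[p,q]$, we obtain
\begin{gather}
[h,p']=(Mp)'+\nu h,\qquad [h,q']=(Mq)'-\mu h,\label{T3}\\
[p,m]=(Mp)'+\alpha h,\qquad [q,m]=-(Mq)'+(\beta+\mu)h,\label{T4}\\
Th=2m'+H'+\tau h.\label{T5}
\end{gather}
If $M\neq0$, then $h\neq0$, and $0=[h,[p,q]]=(\tr M)h$ shows that $\tr M=0$.
Applying $\ad h$ to $[p,p']=P$ gives $M_{21}(2m+H)=MP+\nu Mp-2M_{11}P\in\W$,
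and in the same way $M_{12}(2m+H)\in\W$. In view of (\ref{T4}),
\begin{equation}
M\ \mbox{not diagonal}\quad\Longrightarrow\quad
m\in\W,\qquad (Mw)'\in\C h\quad(w\in\W).
\label{T6}
\end{equation}
There are three cases.

\medskip\noindent\underline{\it Case i: $M$ is invertible}

A constant translation of the fields replaces $X$ by $X+\ad w$, with $w\in\W$,
and $H$ by $H-Mw$, without changing $\LL$. So we can assume $H=0$. Then $\ad h$
commutes with $X$. If $\pm\theta$ are the eigenvalues of $M$, the algebra $\LL$
splits into an even and an odd part, on which the eigenvalues of $\ad h$ are
even and odd multiples of $\theta$. All the derivatives of $p$ and $q$ are odd.
The elements $P$ and $Q$ are both even and odd, so they vanish. By (\ref{XT}),
$(Th)'=-M\rho$, and the left side is even by (\ref{T5}). Thus $\rho=0$, and $X$
commutes with $T$.

Let $M$ be nondiagonal. Parity and (\ref{T6}) give $m=0$ and $p'=q'=0$.
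Applying $T$ to $[h,w]=Mw$ we get $\tau M=[L,M]$. Hence $\tau\tr M^2=0$, so
that $\tau=0$ and $L$ commutes with $M$. This means $L=-kM$, and (\ref{T0}) is
the system (\ref{cubic}). Moreover $p$, $q$, $h$ span $\LL$. They form at each
point a basis of $\gs\cong sl(2)$ with fixed structure constants, and a gauge
transformation makes them constant. Then $p'=q'=0$ gives $a=0$, and (\ref{T1})
gives $b=-kh$. The pair is therefore necessarily
\begin{equation}
F=up+vq,\qquad G=u_xp-v_xq+(uv-k)h .
\label{rigid}
\end{equation}
Conversely, for any traceless invertible $M$ the relations $[p,q]=h$,
$[h,w]=Mw$ define $sl(2)$, and (\ref{rigid}) is a simple Lax pair of
(\ref{cubic}).

Let $M$ be diagonal. Rescaling $u$, we take $M={\rm diag}(2,-2)$. Applying $T$
to $[h,p]=2p$ gives $[Th,p]=4L_{21}q$. Since $Th$ commutes with $h$, the two
sides belong to different eigenspaces of $\ad h$, and both vanish. Likewise
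$L_{12}=0$ and $[Th,q]=0$. As $(Th)'=0$, the rule (\ref{rule}) gives $Th=0$.
Then (\ref{T4}) and (\ref{T5}) read
\[
[p,m]=2p',\qquad [q,m]=2q',\qquad m'=-\tfrac12\tau h .
\]
Two differentiations give $[p'',m]=2p'''-2\tau p'$ and
$[q'',m]=2q'''+2\tau q'$. With these, the application of $T$ to the three
relations yields
\[
[Tm,p]=2\tau p',\qquad [Tm,q]=2\tau q',\qquad (Tm)'=0 .
\]
Consequently $[Tm,m]=[Tm,[q,p']]=2\tau m'=-\tau^2h$. Because $m$ commutes with
$h$, we have $\kappa(h,[Tm,m])=0$. But $\kappa(h,h)>0$, the eigenvalues of
$\ad h$ being integers, not all zero. So $\tau=0$ and $L=-kM$, and we have the
system (\ref{NLS}). Its spectral problem \cite{A} corresponds to constant $p$,
$q$, with $a=\lambda h$ and $b=-(k+2\lambda^2)h$.

\medskip\noindent\underline{\it Case ii: $M$ is nilpotent and not zero}

Let $s$ span the image of $M$, which is also its kernel. By (\ref{T6}),
$s'\in\C h$. Differentiating $[h,s]=0$ we find $[H,s]=0$, that is $H\in\C s$.
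The abelian algebra spanned by $h$ and $s$ is thus stable under $X$, $\ad p$
and $\ad q$. It is then an ideal of $\LL$, and its values form an abelian ideal
of $\gs$. Since $h\neq0$, this case does not occur.

\medskip\noindent\underline{\it Case iii: $M=0$}

For $h\neq0$, we show in Appendix B that the system reduces to (\ref{Bou}). For
$h=0$, we show in Appendix C that the relations are contradictory. To complete
the proof of (II) we still need the Lax pair of (\ref{Bou}) and the
nonremovability of the parameters. Both are given in Sec. 5.

\medskip
Let us apply (II) to the class (\ref{class}), with $D_1D_2\neq0$. This class has
no quadratic terms, while (\ref{Bou}) and every nontrivial translate of
(\ref{cubic}) have some. Hence {\it Eqs. (\ref{class}) have a Lax pair if and
only if}
\begin{gather*}
D_1+D_2=0,\qquad b_1+c_2=0,\qquad b_1c_2\neq b_2c_1,\qquad b_5=c_5=0,\\
(b_3,b_4,c_3,c_4)=-k\,(b_1,b_2,c_1,c_2)
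\end{gather*}
{\it for some $k$. They have a simple Lax pair with a nonremovable parameter if
and only if, in addition, $b_2=c_1=0$.}

\section{The inverse prolongation}

We now start from an algebra and solve (\ref{S1}), (\ref{S2}) for $D$ and $f$.
Let $\gs$ be simple and not of type $C_n$, $n\geq1$. Its highest root is then
the sum of two long roots. These determine a subalgebra $sl(3)$, whose matrix
units we call $E_{ij}$, with $E_{13}$ the highest root vector. The eigenspaces
of $\ad(E_{11}-E_{33})$ give the contact grading
\[
\gs=\gs_{-2}\oplus\gs_{-1}\oplus\gs_0\oplus\gs_1\oplus\gs_2,\qquad
\gs_2=\C E_{13},\quad \gs_{-2}=\C E_{31}.
\]
Put $a_0=E_{21}+E_{32}$ and $c=E_{12}+E_{23}$. The elements $2c$,
$2(E_{11}-E_{33})$, $a_0$ form an $sl(2)$ triple, and so do $E_{13}$,
$E_{11}-E_{33}$, $E_{31}$. Therefore $(\ad a_0)^2$ and $\ad E_{31}$ are both
bijections from $\gs_1$ to $\gs_{-1}$. We let the field $u$ range over $\gs_1$,
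take for $e$ the inclusion, and define an invertible $D$ by
\begin{equation}
[a_0,[a_0,Du]]=-[E_{31},u].
\label{I1}
\end{equation}
The quantity $\kappa(E_{31},[\xi,D\eta])=-\kappa((\ad a_0)^2D\xi,D\eta)$ is
symmetric in $\xi$, $\eta$. Since $\dim\gs_2=1$, this proves (\ref{S1}). Inside
$sl(3)$, Eq. (\ref{I1}) gives
\begin{equation}
DE_{12}=\tfrac13(E_{12}+2E_{23}),\qquad DE_{23}=-\tfrac13(2E_{12}+E_{23}),
\label{I2}
\end{equation}
whence $D[E_{13},a_0]=c$.

Now choose
\begin{equation}
a=a_0+\lambda E_{13},\qquad b=E_{31}+\lambda c .
\label{I3}
\end{equation}
Then $\rho=[a,b]=0$. The linear term of (\ref{S2}) vanishes as well, because by
(\ref{I1}) and (\ref{S1})
\[
[b,u]+[a,[a,Du]]=\lambda\{[c,u]+[[E_{13},a_0],Du]\}=0 .
\]
Since there are no elements of degree greater than two, the cubic term is zero
and the quadratic one is free of $\lambda$. We conclude that, for every
$\lambda$, Eqs. (\ref{F}), (\ref{G}) and (\ref{I3}) give a zero--curvature
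representation of
\begin{equation}
u_t=Du_{xx}-\tfrac12[a_0,[u,Du]]-[u,[a_0,Du]].
\label{I4}
\end{equation}

This is a simple Lax pair. In fact $\LL$ contains $\gs_1$ and $X^2\gs_1$, hence
$\gs_{-1}$, and these generate $\gs$. The parameter cannot be removed. By the
uniqueness of the normal form (Appendix A), an equivalence between the pairs
with $a$ and $\tilde a$ is an automorphism sending $(\ad a)^je(\xi)$ to
$(\ad\tilde a)^je(\xi)$ for all $j$ and $\xi$. As these elements generate
$\gs$, it sends $a$ to $\tilde a$. But the spectral radius of $\ad a$ is a
nonzero multiple of $|\lambda|^{1/3}$, because $a^3=\lambda$ as a $3\times3$
matrix. The same argument applies to $a=\lambda h$ for the NLS system.

To write (\ref{I4}) in components, we note that $\dim\gs_2=1$ allows only
trivial and three--dimensional $sl(3)$ modules in the complement of $sl(3)$.
Thus
\[
u=\tfrac12(w+s)E_{12}+\tfrac12(w-s)E_{23}+\phi+\psi ,
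\]
where $\phi$ and $\psi$ range over the highest weight vectors of the standard
modules and of their duals, respectively. Equation (\ref{I1}) gives
$D\phi=-\phi$ and $D\psi=\psi$. With (\ref{I2}) and
$[\phi,\psi]=\langle\phi,\psi\rangle E_{13}$ we arrive at
\begin{equation}
\begin{aligned}
w_t&=s_{xx},&
\phi_t&=-\phi_{xx}+\tfrac23w\phi-[\psi,[a_0,\psi]],\\
s_t&=-\tfrac13w_{xx}+\tfrac23w^2+4\langle\phi,\psi\rangle,\quad&
\psi_t&=\psi_{xx}-\tfrac23w\psi+[\phi,[a_0,\phi]].
\end{aligned}
\label{I5}
\end{equation}

For $\gs=sl(3)$ the fields $\phi$, $\psi$ are absent, and we recover the
Boussinesq equation, whose Lax pair goes back to Zakharov \cite{Z}. Being
quadratic, this system is equivalent, by Sec. 4, to (\ref{Bou}) for some $k_1$,
$k_2$. All values of these constants are then covered, since subtracting
$\frac12(k_1+k_2)t+\frac14(k_2-k_1)x^2$ from both $u$ and $v$ reduces them to
zero. This ends the proof of (II).

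For $\gs=sl(n)$ the double brackets in (\ref{I5}) vanish, and we have a
Boussinesq--Schr\"odinger system of Mel'nikov's type \cite{Me}. For $G_2$,
$F_4$, $E_6$, $E_7$, $E_8$ we get systems with $4$, $14$, $20$, $32$, $56$
fields. In the case of $G_2$, $\phi$ and $\psi$ are scalars and the double
brackets are nonzero multiples of $\psi^2$ and $\phi^2$. The family is a
quadratic counterpart of the cubic systems of Fordy and Kulish \cite{FK}. The
element $a$ in (\ref{I3}) is of the kind used in the generalized
Drinfeld--Sokolov construction \cite{GHM}, and we make no claim of novelty for
the associated hierarchies. Our point is that these flows can be written in the
form (\ref{RD}), with an invertible $D$ and no derivatives in the kinetics.

\section{Concluding remarks}

Result (I) excludes a Lax pair for the Fisher, Gierer--Meinhardt, Gray--Scott,
Brusselator and Lotka--Volterra models, and for any other network of reactions
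in which all species diffuse. It holds for each value of any parameter, so it
also applies to representations in a matrix loop algebra.

The obstruction is solvability, and not the finite dimension of the
prolongation algebra, as suggested in \cite{A}. For instance, the system
$u_t=u_{xx}+u^2v$, $v_t=v_{xx}-u^2v$ belongs to (\ref{class}) and is
nonresonant. With $w=u+v$, it has the pseudopotentials $y_x=\lambda y+w$,
$y_t=\lambda^2y+\lambda w+w_x$ for all $\lambda$, and therefore an
infinite--dimensional prolongation algebra.

The pair (\ref{rigid}) is of the type met in the theory of systems describing
surfaces of constant curvature \cite{DT}. What (II) adds is that it is unique
for nondiagonal $M$, and that no two--component system outside (\ref{cubic}),
(\ref{Bou}) has any Lax pair.

Three problems are not treated here. The first is the classification of the
resonant systems with $N\geq3$, which must include those of \cite{FK} and Eqs.
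(\ref{I5}). The second is that of a singular $D$, where (I) fails: if one
equation is $v_t=0$, any $F(v)$ with $G=0$ solves (\ref{ZC}). The third is that
of nonlinear pseudopotentials whose vector fields do not lie in a
finite--dimensional algebra.

\section*{Appendix A: the normal form and the derivation of Eq. (\ref{F})}

The normal form used below, and the description of $\ga$ which follows from it,
are variants of results of Igonin and Manno \cite{IM}. We include short proofs.

Let the base point be $x=t=0$, $u_j=u_j^0$, and put
$\partial_j^\xi=\xi\cdot\partial/\partial u_j$. We call a function $Z$ {\it
normalized} if it vanishes when all $u_j=u_j^0$ and if, for each $j\geq1$,
\begin{equation}
\partial_j^\xi Z=0\quad\mbox{for}\quad \xi=u_{j-1}-u_{j-1}^0,\quad
u_l=u_l^0\ \ (l\geq j).
\label{A1}
\end{equation}
A pair is {\it normal} if $F$ is normalized and $G(0,t,u^0)=0$.

Every pair can be made normal. A gauge matrix $g(x,t,u_0,\dots,u_{j-1})$
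conjugates $\partial_lF$ for $l>j$, and transforms $\partial_jF$ as a
connection in the variable $u_{j-1}$. Condition (\ref{A1}) is the radial gauge
for this connection, and we impose it for decreasing $j$. Then a matrix
$g(x,t)$ removes $F(x,t,u^0)$, and a matrix $g(t)$ removes $G(0,t,u^0)$. These
steps never leave a Lie algebra containing the values of the original pair.

We shall use the following fact. {\it If $F$ is normalized, acts linearly on
the values of a function $Y$, and $D_xY+F\cdot Y$ is normalized, then $Y$
depends on $t$ only.} Indeed, if $Y$ has order at most $r$, condition
(\ref{A1}) with $j=r+1$ says that the radial derivative of $Y$ in $u_r$ is
zero. So $Y$ does not depend on $u_r$. By descent $Y=Y(x,t)$, and evaluation at
$u^0$ gives $Y_x=0$.

If $g$ connects two normal pairs, then $D_xg+Fg-g\tilde F=0$. Hence $g=g(t)$,
and the condition on $G$ makes $g$ constant. The normal form is thus unique up
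to conjugation.

For a normal pair, let $\ga$ be generated by the values of $F$ at $t=0$, and
expand $F=\sum F_nt^n$, $G=\sum G_nt^n$. Suppose that $F_0,\dots,F_n$ and
$G_0,\dots,G_{n-1}$ take values in $\ga$. Modulo $\ga$, Eq. (\ref{ZC}) gives
$(n+1)F_{n+1}\equiv D_xG_n+[F_0,G_n]$. By the above fact $G_n$ is constant
modulo $\ga$, hence zero, and so is $F_{n+1}$. Thus the whole pair lies in
$\ga$, which has the minimality property stated in Sec. 2. The projection onto
a quotient of $\ga$ is again normal, and its values generate that quotient. A
pair of the form (\ref{F}) is made normal by a matrix $g(x,t)$, and the Taylor
expansion in $x$ shows that its algebra $\ga$ is the set of values of $\LL$ at
the origin.

Now let the pair be normal and $\ga=\gs$ simple. The values of $F$ generate
$\gs$ for each small $t$. Therefore, for an $\gs$--valued function $Y$,
\begin{equation}
\hat D_xY:=D_xY+[F,Y]=0\quad\Longrightarrow\quad Y=0 .
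\label{A2}
\end{equation}
Let $F$ have order at most $r$, and put $\nabla_x=D_x+F$, $\nabla_t=D_t+G$. We
define operators $\nabla_k^\xi$ for all integers $k$ by
\[
\nabla_k^\xi=\partial_k^\xi\quad(k\geq r),\qquad
\nabla_{k-1}^\xi=[\nabla_k^\xi,\nabla_x].
\]
Each is $\partial_k^\xi$ plus an $\gs$--valued function, where $\partial_k=0$
for $k<0$. (The function $\nabla_{-1}$ is the characteristic element of Marvan
and Sakovich; see \cite{Ma,S}.) The commutators
$R_{k,l}(\xi,\eta)=[\nabla_k^\xi,\nabla_l^\eta]$ are $\gs$--valued functions,
and the Jacobi identity gives
\begin{equation}
R_{k-1,l}+R_{k,l-1}=-\hat D_xR_{k,l}.
\label{A3}
\end{equation}
They vanish for $k,l\geq r$. By (\ref{A3}), descending in one index, they
vanish whenever $k+l\geq2r$.

For $k\geq0$ we have
\[
[\nabla_k^\xi,\nabla_t]=\nabla_{k-2}^{D\xi}
+\sum_{j\geq k}(\partial_k^\xi D_x^jf)\cdot\nabla_j .
\]
This is immediate for large $k$. It passes from $k$ to $k-1$ on taking the
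commutator with $\nabla_x$, since $[\nabla_x,\nabla_t]=0$ and
$[\partial_k,D_x]=\partial_{k-1}$. We insert it in the Jacobi identity for
$\nabla_0^\xi$, $\nabla_l^\eta$, $\nabla_t$, with $l\geq0$. The terms containing
$\partial_0^\xi\partial_l^\eta D_x^jf$ cancel, and we find that
\begin{equation}
R_{-2,l}(D\xi,\eta)+R_{0,l-2}(\xi,D\eta)=0
\label{A4}
\end{equation}
provided that all the $R_{i,j}$ with $i+j\geq l$ vanish.

Suppose that $R_{k,l}=0$ for $k+l>n$, where $n\geq-1$. By (\ref{A3}),
$R_{k,n-k}=(-1)^k\Phi$ for some $\Phi$, and
$R_{-2,n+1}=R_{0,n-1}+2\hat D_x\Phi$. Equation (\ref{A4}) with $l=n+2$ and
$l=n+1$ then gives
\[
\delta\Phi=0,\qquad 2\hat D_x\Phi(D\,\cdot\,,\cdot\,)=-\delta R_{0,n-1}.
\]
The left side of the second equation lies both in the kernel and in the image
of $\delta$. If $D$ is nonresonant or diagonalizable, these meet only in zero.
So $\hat D_x\Phi=0$, and $\Phi=0$ by (\ref{A2}). By descent, $R_{k,l}=0$ for
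$k+l\geq-1$.

Finally, $\nabla_{r-1}=\partial_{r-1}+\partial_rF$, so that $R_{r,r-1}=0$ says
that $F$ is affine in $u_r$. If $r\geq1$, then $R_{r-1,r-1}=0$ says that the
connection $\partial_rF$ in the variable $u_{r-1}$ is flat. A flat connection
in the radial gauge is zero, and so $F$ has order at most $r-1$. We thus reach
$r=0$, with $F$ affine in $u$. This is Eq. (\ref{F}).

\section*{Appendix B: derivation of Eqs. (\ref{Bou})}

Let $M=0$ and put $n=[p',q']$, so that $[q,p'']=m'+n$ and $[p,q'']=m'+H'-n$. We
begin with three identities which hold whether or not $h=0$. Applying $T$ to
$m=[q,p']$ and to $P=[p,p']$, and adding $m''$ and $P''$ respectively, we get
\begin{gather}
Tm+m''+2n'=\tau m+L_{12}P+L_{21}Q,\label{B1}\\
2[p',p'']=2P_2q''+U,\qquad U=LP-2L_{11}P-L_{21}(2m+H).\label{B2}
\end{gather}
The element $\rho$ does not contribute, because $[\W,[\W,\W]]=0$. Applying
$\ad p$ to (\ref{B2}), with $[p,[p',p'']]=[P,p'']+[p',P']$, gives
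\begin{equation}
6P_2n=2P_2H'-2P_1P'+[p,U].
\label{B3}
\end{equation}

From now on $h\neq0$. Then $H\neq0$ by (\ref{rule}), and no nonzero element of
$\W$ commutes with both $p$ and $q$.

\medskip\noindent{\it The quadratic terms.}
Applying $T$ to $[h,p]=0$ gives $[2m'+H',p]=[h,p'']$. By
(\ref{T2})--(\ref{T4}),
\begin{gather*}
[h,p'']=\nu H-\mu P-\nu m,\qquad [H',p]=-\mu P-\nu(m+H),\\
[m',p]=-\alpha H-[m,p'].
\end{gather*}
It follows that
\begin{equation}
[m,p']=-(\alpha+\nu)H .
\label{B4}
\end{equation}
We introduce two elements, each equal to its mirror image:
\[
y=m+\mu p,\qquad z=y+\beta p-\alpha q .
\]
By (\ref{T4}), $z$ commutes with $p$ and $q$, hence with $m$. By the Jacobi
identity $[z,p']$ also commutes with $p$ and $q$. On the other hand, (\ref{B4})
gives
\[
[z,p']+\alpha z=(\nu\beta-\mu\alpha)\,p
+\{(\mu+\beta)P_2-\alpha^2-\alpha\nu-\nu^2\}\,q .
\]
Both sides must therefore vanish:
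\begin{equation}
[z,p']=-\alpha z,\qquad \nu\beta=\mu\alpha,\qquad
(\mu+\beta)P_2=\alpha^2+\alpha\nu+\nu^2 .
\label{B5}
\end{equation}

Next, $(Th)'=TH$ and (\ref{T5}) give
\begin{equation}
2y''=LH-\tau H\in\W .
\label{B6}
\end{equation}
Differentiating $[y,p]=-\alpha h$ and using (\ref{B4}) and the mirror images,
we see that $\ad y'$ acts on $\W$ by the matrix $S$ with
\[
Sp=\nu H-\mu P,\qquad Sq=\mu H+\nu Q,\qquad \sigma:=\tr S=\mu\alpha+\nu\beta .
\]
Then $[y',h]=\sigma h$, whose derivative is $SH=\sigma H$. The eigenvalues of
$S$ are thus $\sigma$ and $0$.

We claim that $\sigma=0$. By (\ref{B6}) and the Leibniz rule, for $w\in\W$ the
element $[y',w^{(j)}]-(Sw)^{(j)}$ lies in the algebra generated by the
derivatives of $p$, $q$ of order less than $j$. Fix a point where $h$ does not
vanish. The generalized eigenspaces of $\ad y'$ with eigenvalues
$0,\sigma,2\sigma,\dots$ span a subalgebra of $\gs$. By induction on $j$ it
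contains every $w^{(j)}$, so it is $\gs$. The eigenvalue $\sigma$ does occur,
on $h$, while $\tr\ad y'=0$ in a simple algebra. So $\sigma=0$, and with
(\ref{B5}) we get $\mu\alpha=\nu\beta=0$.

Suppose that $\mu=0$. Then $\nu\neq0$, $\beta=0$ and
$\alpha^2+\alpha\nu+\nu^2=0$. Also $Sp=\nu^2q$, and $Sq=0$ because $SH=0$.
Applying $\ad y'$ to $[p,p']=P$ gives $2m+H=P_1q$. Taking the commutator with
$p$ we find $2\alpha+\nu=\nu-\alpha$. So $\alpha=0$ and then $\nu=0$, a
contradiction. The mirror argument excludes $\nu=0$.

Hence $\alpha=\beta=0$, and by rescaling $u$ and $v$ we can take $\mu=\nu=1$.
Then (\ref{B5}) and its mirror image give
\begin{equation}
P=-Q=H=p+q ,
\label{B7}
\end{equation}
and show that $z=y=m+p$ commutes with $p'$ and $q'$.

\medskip\noindent{\it The linear terms.}
Equation (\ref{B3}) now reads $6n=(L_{22}-2L_{11})h$. The substitution
$(p,q,T)\to(-q,-p,-T)$ preserves (\ref{B7}) and turns this into
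$6n=(2L_{22}-L_{11})h$. Therefore $\tau=0$, and $n'\in\W$.

By (\ref{B6}), $z''=\frac12LH=:\gamma_1p+\gamma_2q$. Since $z$ commutes with
$\W$ and $\W'$, differentiation shows that $z'$ commutes with $\W$ and that
\begin{equation}
[z,p'']=[z'',p]=-\gamma_2h,\qquad [z,q'']=[z'',q]=\gamma_1h .
\label{B8}
\end{equation}
Applying $\ad z$ to (\ref{B2}) and using (\ref{T3}), we get
$\gamma_1=\gamma_2=:\gamma$. Thus $z''=\gamma H$ and $LH=2\gamma H$.

Equation (\ref{B1}) shows that $Tz\in\W$. Applying $T$ to $[z,p]=[z,q]=0$ and
using (\ref{B8}) identifies it as $Tz=\gamma(q-p)$. As $\rho$ commutes with $z$
and $z'$, we have $T(z'')=(Tz)''$, that is $\gamma LH=0$. So $\gamma=0$ and
$LH=0$. Together with $\tau=0$, this means that $L(up+vq)=\ell\,(u-v)H$ for a
constant $\ell$. Equation (\ref{T0}) becomes
\[
f_1p+f_2q=\rho-\{(u-v)^2+\ell\,(u-v)\}(p+q),
\]
and a translation of $u$ gives (\ref{Bou}).

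\section*{Appendix C: the case $h=0$}

Here $M=0$ and $H=0$. By (\ref{T4}) and (\ref{T5}), $m$ commutes with $\W$ and
$m'=0$. So $m=0$ by (\ref{rule}), that is $[q,p']=[p,q']=0$. The Jacobi identity
gives $[n,p]=-P_2Q$ and $[n,q]=Q_1P$, while (\ref{B3}) reduces to
$3P_2n=-P_1P'$. Taking the commutators of the last equation with $p$ and $q$,
and the mirror image of the first result, we obtain
\begin{equation}
-3P_2^2Q=P_1^2P,\qquad 3P_2Q_1P=P_1P_2Q,\qquad -3Q_1^2P=Q_2^2Q .
\label{C1}
\end{equation}
If $P_2Q_1\neq0$, the $p$--component of the second equation gives $P_1=0$, and
then the same equation gives $P=0$, which is absurd. By the mirror symmetry we
may thus assume $Q_1=0$. Then (\ref{C1}) gives $Q=0$ and $P=P_2q$. If
$P_2\neq0$, we also have $n=0$, and (\ref{B1}) gives $L_{12}=0$.

Let $\mathcal{Z}=\C q$ if $P\neq0$, and $\mathcal{Z}=\W$ if $P=0$. In both cases
$L\mathcal{Z}\subset\mathcal{Z}$. We claim that
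\begin{equation}
[w^{(i)},z^{(j)}]=0\qquad(w\in\W,\ z\in\mathcal{Z}).
\label{C2}
\end{equation}
This holds for $i+j\leq1$. Assume it for $i+j<r$, with $r\geq2$, and take $w$
and $z$ among $p$, $q$. Differentiation gives
$[w^{(i)},z^{(r-i)}]=(-1)^i\zeta$, where $\zeta=[w,z^{(r)}]$. Moreover
$Tz^{(j)}=(Tz)^{(j)}$ for $j\leq r$, by (\ref{XT}) and the induction hypothesis.

If $w=z$, applying $T$ to $[z,z^{(r-2)}]=0$ gives $2\zeta=0$. If $w\neq z$,
applying $T$ to $[w,z^{(r-1)}]=0$ gives
\[
0=[w,z^{(r+1)}]-[w'',z^{(r-1)}]=2\zeta' .
\]
Furthermore $\zeta=-[w',z^{(r-1)}]$ commutes with $\W$, by the Jacobi identity,
the inclusion $[\W,\W']\subset\W$ and the induction hypothesis. So $\zeta=0$ by
(\ref{rule}), and (\ref{C2}) is proved.

In particular $q$ commutes with all of $\LL$. Hence $q=0$, contrary to
$\dim\W=2$.

\end{document}
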